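\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rhombus tilings, Worms and Hardness]{Rhombus tilings, Worms and the Hardness of Counting and Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the problems of counting and sampling the rhombus tilings of a simple polygon. For lozenges, which have three edge directions, both take polynomial time. It is shown that with four directions counting is \#P-hard, that with five directions flips can need stretched exponential time to mix, and that with six directions there is no efficient approximate counting or sampling unless $\mathrm{NP}=\mathrm{RP}$.
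\end{abstract}

\maketitle

\section{Introduction}

Random rhombus tilings are the standard model of a quasicrystal that is stabilised by entropy~\cite{Hen}. The same objects occur in combinatorics as arrangements of pseudolines and as commutation classes of reduced words~\cite{Eln}. In each setting one first asks how many tilings a given region has, and how a typical one can be produced.

Frettl\"oh and Harriss~\cite{FH} proved that a parallelogram tiling of the plane with finitely many prototiles has only finitely many edge directions. The number $D$ of directions is the basic parameter of the subject. Equally spaced directions give the lozenges for $D=3$, the Ammann--Beenker tiles for $D=4$, the Penrose rhombi for $D=5$, and the three dodecagonal rhombi for $D=6$.

For lozenges both questions have good answers. The number of tilings of a simple polygon is a determinant~\cite{Kas}, and random local flips produce an almost uniform tiling in polynomial time~\cite{LRS,RT}. Part of this theory survives for every $D$: one can decide in polynomial time whether a simple polygon has a tiling, and any two of its tilings are connected by flips~\cite{KS,Ken}.

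Whether the rest survives has been unclear. There are counting formulas for certain octagons~\cite{Eln,DMB}, and Destainville~\cite{Des} gave partly numerical evidence that flips mix rapidly in octagons. Entropies for larger $D$ are estimated by simulation~\cite{DWMB}. The lower bound for the number of pseudoline arrangements in~\cite{CDFS} rests on counting tilings of patches, by determinants for three directions and by expensive dynamic programming for more. Hardness results for simply connected regions are known for large sets of rectangles~\cite{PY}, but there even the existence of a tiling is hard to decide.

Our main results show that the lozenge theory does not extend. For $D\ge4$, counting the tilings of a simple polygon is \#P-hard (Theorem~\ref{thm:exact}). For $D\ge5$, in particular for the Penrose rhombi, there are simple polygons in which flips need stretched exponential time to mix (Theorem~\ref{thm:mixing}). For $D\ge6$, no efficient algorithm can sample a tiling, or even roughly estimate the number of tilings, unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:approx}).

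The difficulty is that the tiles carry no markings or weights and the region has no holes. Everything must be controlled from the boundary, through the ribbons of tiles known as \emph{worms}. The key observation is that a place where two families of worms cross each other slightly repels a further worm. From this purely entropic effect we build walls in the interior of a polygon.

The remainder of this section fixes terminology. Section~2 contains the proofs, whose main ingredients are the Chord Lemma~\ref{lem:chord}, the Obstacle Lemma~\ref{lem:obstacle} and the Channel Lemma~\ref{lem:channel}. Section~3 discusses consequences and limitations.

Fix distinct unit vectors $e_1,\dots,e_D$ in an open half-plane, listed anticlockwise. A \emph{tile} is a translate of the rhombus spanned by two of them. A \emph{polygon} $P$ is a region bounded by a simple closed path with steps $\pm e_i$. It is given by the list of these steps, and $|P|$ is their number. We write $Z(P)$ for the number of tilings of $P$. A \emph{flip} retiles a hexagon formed by three tiles.

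{\bf General Assumption:} All tilings are vertex-to-vertex. The letters $c,C$ denote positive constants which depend at most on the $e_i$ and may change from line to line.

\begin{definition}
A \emph{pairing} is a finite set of disjoint pairs of points on the boundary of a disc. An \emph{arrangement} joins each pair by an arc, so that no three arcs share a point and two arcs are either disjoint or cross once. Arrangements are counted up to isotopy.

A pairing is \emph{labelled} if every arc has a label $e_i$ and a positive side, subject to the following rule. Two arcs which cross have different labels $e_i,e_j$, and their normals towards the positive sides are oriented like $e_i,e_j$. The \emph{boundary path} is obtained by walking anticlockwise round the disc and making a step $e_i$ or $-e_i$ on entering or leaving the positive side of an arc labelled $e_i$.
\end{definition}

A worm is a maximal sequence of tiles joined along edges of one direction. By the Crossing Lemma of~\cite{FH}, the worms of a tiling form an arrangement. Its pairing is labelled by their edge directions.

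\begin{definition}
A \emph{bundle} is a set of directed arcs such that all their starting points precede all their end points along the boundary, and no other arc crosses two of them in opposite senses. Its arcs define a permutation. Joining the same starting points to the same end points without crossings gives arcs called \emph{tracks}. A \emph{rung} is an arc joining two consecutive tracks inside a face of an arrangement.
\end{definition}

\section{Proof of the Main Results}

We begin with two standard descriptions of tilings.

\begin{lemma}\label{lem:worm}
If the boundary path of a labelled pairing bounds a polygon $P$, then the tilings of $P$ correspond bijectively to the arrangements with this pairing.
\end{lemma}

\begin{proof}
The dual of an arrangement has a positively oriented tile for each crossing. The number of these tiles covering a generic point is the winding number of the boundary path. So they tile $P$, and the worms recover the arrangement. All tilings of $P$ have the same pairing, since they are connected by flips~\cite{Ken}.
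\end{proof}

A system of disjoint rungs spells a word, up to commutation, in which a rung between tracks $i$ and $i+1$ stands for the transposition $s_i$.

\begin{lemma}[Rung Lemma]\label{lem:rung}
Let a pairing contain a bundle with permutation $v$. Its arrangements correspond bijectively to the arrangements in which the bundle is replaced by tracks, together with a system of disjoint rungs, up to isotopy, spelling a reduced word for $v$.
\end{lemma}

\begin{proof}
Smooth each crossing inside the bundle, respecting directions, and record it by a rung. Conversely, contract each rung to a crossing. In both cases a new arc crosses any given arc outside the bundle in one sense only, hence at most once.
\end{proof}

Let $S$ be a simply connected region with axis-parallel sides and integer corners. A \emph{chord} of $S$ is an axis-parallel segment in $S$ which meets $\partial S$ exactly in its two ends, these being integer points other than corners.

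\begin{lemma}[Chord Lemma]\label{lem:chord}
Let $\mathcal G$ be the intersection graph of $k\ge1$ chords of $S$, and let $l_v$ be the length of the chord $v$. For each integer $t\ge Ck$ there is an explicit polygon $P_t$ with directions $e_1,\dots,e_4$ and the same perimeter as $tS$, such that
\[
Z(P_t)=\sum_{M}(-1)^{|M|}\prod_{v\text{ not covered by }M}(t\,l_v+1).
\]
The sum is over all matchings $M$ of $\mathcal G$.
\end{lemma}

\begin{proof}
Tile $tS$ by unit squares. Label the vertical worms $e_1$ and the horizontal worms $e_3$. For each chord, change the pairing so that the two worms running alongside it cross each other. If the chord is horizontal, relabel the rising worm $e_4$. If it is vertical, relabel $e_2$ the worm which moves left on its way up. This gives a labelled pairing.

Its boundary path stays within $O(k)$ of a linear image of $\partial(tS)$. For $t\ge Ck$, a self-intersection could therefore occur only on a piece containing at most one corner or end of a chord. Such a piece uses at most two step vectors, which are not opposite. So the path is simple and bounds a polygon $P_t$.

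Each crossing pair is a bundle, and the square grid is the only arrangement for its own pairing. By the Rung Lemma, a tiling of $P_t$ is a choice of disjoint rungs, one for each chord. The faces available to $v$ correspond to the $t\,l_v+1$ lattice points on $tv$. A horizontal and a vertical rung in the same face would intersect. Hence $Z(P_t)$ counts the ways of choosing distinct lattice points, one on each dilated chord. Now apply inclusion--exclusion to the events that two chords both choose their common point. Several such events are compatible exactly when they form a matching.
\end{proof}

\begin{theorem}\label{thm:exact}
For $D\ge4$, computing $Z(P)$ is \#P-hard.
\end{theorem}

\begin{proof}
The formula of the Chord Lemma is a polynomial in $t$ of degree $k$. By interpolation, as in~\cite{Val}, an oracle for $Z$ gives its value $\sum_M(-1)^{|M|}$ at $t=0$. Guo and Williams~\cite{GW} proved that counting the Eulerian orientations of a planar $4$-regular multigraph $G=(V,E)$ is \#P-hard. We express their number by such a sum.

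Draw $G$ without crossings as follows. Each vertex is a horizontal \emph{bar} which its four edges leave upwards. Each edge consists of vertical segments, joined by further horizontal bars at which it makes U-turns. Such a drawing arises from an orthogonal drawing by bending the edges round at each vertex and replacing each sideways step by two U-turns. We may assume that the heights are integers and that the abscissae are multiples of $10$ in $[10,W-10]$, all of polynomial size.

Fold the drawing into the band $0\le y-x\le W$ by
\[
(\xi,2j)\mapsto(\xi+jW,\xi+jW),\qquad(\xi,2j+1)\mapsto(\xi+jW,\xi+jW+W).
\]
Each vertical unit piece of an edge becomes an axis-parallel segment across the band, called a \emph{wire}. Wires end at \emph{sites} on the sides of the band. A site is either a \emph{turn}, which is a point where a horizontal and a vertical wire meet, or the image of a bar, where two or four parallel wires end.

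For a site on the upper side, reaching from $(x_0,y_0)$ to $(x_1,y_1)$, add to the band the rectangle $[x_0-3,x_1+1]\times[y_0-1,y_1+3]$. Prolong the wires of the site through it. We add further chords of this rectangle, called \emph{guards}:
\begin{itemize}
\item at a turn, the two chords $x=x_0-2$ and $y=y_1+2$;
\item at a U-turn, whichever of these two crosses the wires;
\item at a vertex, that chord and a parallel one $1/2$ further out.
\end{itemize}
The guards lie outside the band, so they meet only wires and guards of their own site. Treat the lower side symmetrically. At an outer end of each wire, and of each guard of a bar, attach a square of side $1/5$. Prolong the chord through its middle, and put a \emph{pendant} chord across the square. Finally cut off the ends of the band, replace its sides by staircases of mesh $1/10$, and rescale. We obtain a region $S$ with a set of chords.

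Call an edge of $\mathcal G$ a \emph{switch} if it contains a pendant chord or joins the two guards of a turn. Switches are pairwise disjoint. A switch is \emph{free} in $M$ if no other edge of $M$ touches it. Toggling the first free switch reverses the sign of $M$, so only matchings without free switches contribute.

In such a matching the guards of a vertex take two wires, the guard of a U-turn takes one, and the guards of a turn take at least one. Thus each site takes at least half of the wires ending there. Since a wire has two ends, each site takes exactly half, and every wire is matched to a guard. In particular $|M|$ is the number of wires. Direct every wire towards the site that takes it. This gives an Eulerian orientation of $G$. Each such orientation arises $2^{|V|}$ times, because the guards of a vertex can be interchanged. So $\sum_M(-1)^{|M|}$ is $\pm2^{|V|}$ times the number of Eulerian orientations.
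\end{proof}

This argument depends on cancellation and says nothing about typical tilings. For those we need to estimate the room available to rungs.

Let $w$ be a permutation of $n$ vertical worms with $N\ge3$ inversions. A \emph{block} consists of these worms and of $T-1$ horizontal tracks crossing all of them. The tracks cut it into $T$ \emph{rows}. An arrangement of the block is a sequence $H_1,\dots,H_T$ of commutation classes whose product is reduced and equals $w$. Let $\supp H$ be the set of letters occurring in $H$. For $1\le i\le n$, call the gap to the right of position $i$ in row $y$ \emph{open} if $s_i\notin\supp H_y$. These are exactly the gaps through which a rung can cross the row.

Let $X_y(w)$ be the mean number of open gaps in row $y$, over all arrangements of the block. Let $\pi_j(w)$ be the probability that letters $j$ and $j+1$ of a uniformly random reduced word for $w$ do not commute.

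\begin{lemma}[Row Lemma]\label{lem:row}
Let $T\ge10N^2$. Let $\nu_y-1$ be the number of elements below $y$ in a uniformly random $(N-2)$-subset of $\{1,\dots,T\}\setminus\{y\}$. Then
\[
X_y(w)=c_w-\frac{N(N-1)}{2T^2}\,\E\,\pi_{\nu_y}(w)+O(N^7T^{-3}),
\]
where $c_w=n-N/T+O(N^4T^{-2})$ does not depend on $y$.
\end{lemma}

\begin{proof}
We work in the nilCoxeter algebra~\cite{FS}, in which a reduced word equals its permutation and any other word is zero. Write $\langle\cdot\rangle$ for the coefficient of $w$. Put
\[
h=\sum_is_i,\qquad Q=\sum_{|i-j|=1}s_is_j,\qquad F=\sum_{H\ne\varnothing}H,\qquad F'=\sum_H|\supp H|\,H,
\]
where $H$ runs over commutation classes, and put $U=1+F$. Then
\[
n-X_y(w)=\langle U^{y-1}F'U^{T-y}\rangle/\langle U^T\rangle .
\]
Let $r=\langle h^N\rangle$ be the number of reduced words. Every factorisation into $j$ nonempty classes arises by cutting a reduced word, so $\langle F^j\rangle\le\binom{N-1}{j-1}r\le N^{N-j}r$. Expanding $U^T$ gives
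\[
\langle U^T\rangle=r\,\frac{T^N}{N!}\big(1+O(N^2/T)\big).
\]

The part of $F$ of degree two is $(h^2+Q)/2$, and that of $F'$ is twice this. Therefore
\[
F'=\big(F+\tfrac12F^2\big)+\tfrac12Q+F'',
\]
where $F''$ has only terms of degree at least three, with coefficients bounded in modulus by those of $NF+F^2$. The first summand commutes with $U$. Its contribution is thus independent of $y$, and the same expansion shows that it is $N/T+O(N^4T^{-2})$.

For the other summands, expand the powers of $U$ and let $j$ be the number of factors $F$ chosen. The terms with $j\le N-3$ amount to at most
\[
(N+2)\,r\sum_{j\le N-3}\frac{T^j}{j!}N^{N-j}=r\,\frac{T^N}{N!}\,O(N^7T^{-3}).
\]
Only $Q/2$ has a term with $j=N-2$. In it every $F$ may be repl'aced by $h$, and it equals $\frac12\binom{T-1}{N-2}\,r\,\E\,\pi_{\nu_y}(w)$. Dividing by $\langle U^T\rangle$ gives the claim.
\end{proof}

From now on $m$ is a sufficiently large integer, $L\le m^{1/10}$ is an integer, and
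\[
\beta=m^{-1/3},\quad \ell=m^{100},\quad T=L\ell,\quad n=4m^6+1,\quad N=2m^7 .
\]
A \emph{batch} is a list of $T^6$ blocks with these parameters, placed side by side. Let $x_y$ be the sum of their numbers $X_y$, and put $\bar x=T^6(n-N/T)$.

\begin{lemma}[Obstacle Lemma]\label{lem:obstacle}
Let $A\subset[2,L-2]$ be a union of closed intervals with integer ends. A randomised algorithm, polynomial in $m$, produces a batch whose vertical worms are labelled $e_1,e_2,e_3$, such that with probability at least $1-e^{-m}$ we have $x_y=x^*(1-u_y\ell^{-2})$, where
\begin{enumerate}
\item[(a)] $x^*=\bar x\,(1+O(N^4T^{-2}))$, and $-1/m\le u_y\le N^2$ for all $y$;
\item[(b)] $u_y\le1/m$ if $\dist(y/\ell,A)\le\beta/4$;
\item[(c)] $u_y\ge m^{3/2}$ if $\dist(y/\ell,A)\ge\beta$ and $1\le y/\ell\le L-1$.
\end{enumerate}
The permutation of each block fixes its first and last worm.
\end{lemma}

Informally, we can prescribe the heights at which rungs are to have slightly less room.

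\begin{proof}
We use a dilute exclusion process with overtaking, of the kind studied in~\cite{Kar}. Put $K=m^6$ and $d=m^4$. On the $n$ sites $-2K,\dots,2K$ write $1$ at $-K-id$ and $3$ at $K+id$ for $1\le i\le m$, and write $2$ elsewhere. The symbols $1$ and $3$ are \emph{particles}. At each of $2N$ steps choose one of the $2m$ particles uniformly. A chosen $1$ is exchanged with its right neighbour, a chosen $3$ with its left neighbour. Discard the run if a step involves two equal symbols or an end site.

A surviving run spells a reduced word, and the symbol $i$ gives the label $e_i$. Between two given states, every reduced word has the same probability: each letter contributes $1/(2m)$, doubled if it exchanges a $1$ and a $3$. Hence any portion of a surviving run is, given its first and last state, a uniformly random reduced word.

Let $\varepsilon$ denote quantities of order $e^{-cm^2}$. By Chernoff's bound, with probability $1-\varepsilon$ every particle is chosen $j/(2m)\pm d/20$ times in the first $j$ steps, for all $j\le2N$. It is moved at most $m$ more times by other particles. On this event the run survives, and equal particles stay at least $d/2$ apart. Moreover all $m^2$ unequal pairs are exchanged, and the patterns $13$ and $123$ occur only at steps in $\mathcal W=[N,N+2N/m]$.

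Let $\kappa_j$ count the occurrences of these two patterns just before step $j$. Suppose equal particles are far apart. Then letters $j$ and $j+1$ fail to commute exactly when the same particle is chosen twice, or the two particles of one pattern are chosen in either order. Write the probability that they fail to commute, given survival, as $1/(2m)+b_j$. We obtain
\[
b_j=\frac{\E\,\kappa_j}{2m^2}+O(\varepsilon).
\]
An occurrence of $13$ is exchanged with probability $1/m$ at each step. So $\sum_{j\in\mathcal W}\E\,\kappa_j\ge m^3-1$. Altogether
\begin{equation}\label{eq:bump}
b_j\ge-\varepsilon\ \text{ for all }j,\qquad b_j\le\varepsilon\ \text{ for }j\notin\mathcal W,\qquad\sum_{j\in\mathcal W}b_j\ge m/3 .
\end{equation}

Choose $\sigma$ uniformly among the integers in $[0,N]$ with $\dist(L\sigma/N,A)\ge\beta/2$. Let $w$ be the permutation spelt by letters $N-\sigma+1,\dots,2N-\sigma$ of a surviving run. By the uniformity noted above, the mean of $\pi_j(w)$ is $1/(2m)+\E\,b_{N-\sigma+j}$. The Row Lemma now gives $T^6\,\E X_y(w)=x^*(1-\bar u_y\ell^{-2})$, with $x^*$ as in (a) and
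\[
\bar u_y=\frac{N(N-1)T^6}{2L^2x^*}\,\E\,b_{N-\sigma+\nu_y}+O(m^{-2}).
\]
With probability $1-\varepsilon$ we have $|\nu_y-Ny/T|\le N/m$. Fix such a value of $\nu_y$. In case (b), the index $N-\sigma+\nu_y$ never lies in $\mathcal W$. In case (c), it takes every value in $\mathcal W$ with probability at least $1/(N+1)$. By~\eqref{eq:bump}, $\bar u_y=O(m^{-2})$ in case (b), $\bar u_y\ge m^2/(13L^2)$ in case (c), and $-Cm^{-2}\le\bar u_y\le N^2/2$ always.

Take $T^6$ independent samples of $w$. Since $0\le X_y\le n$, Hoeffding's inequality gives $|u_y-\bar u_y|\le T^{-1/2}$ for all $y$, except with probability $2Te^{-cT}$.
\end{proof}

We now assemble batches into a polygon. A \emph{programme} consists of:
\begin{itemize}
\item a division of a time interval $[0,\Theta]$ into \emph{stages} of integer lengths;
\item for each stage an \emph{allowed set} $A$ as in the Obstacle Lemma;
\item integers $2\le z_1<\dots<z_a\le L-2$;
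\item $k$ disjoint \emph{marked pairs} $\{i,i+1\}\subset\{1,\dots,a\}$.
\end{itemize}
Write $i'$ for the partner of $i$, with $i'=i$ if $i$ is unmarked. Assume $m\ge(aL\Theta)^{10}$. Fix for each stage a batch with properties (a)--(c), and put $R=10(a\Theta\ell^2+a)^2$.

The \emph{channel} of the programme consists of $\Theta\ell^2$ \emph{periods}, arranged from left to right, with $\ell^2$ periods for each unit of time. A period consists of $R$ copies of the batch of its stage. The blocks of period $p$ are crossed by the horizontal tracks $p,\dots,p+T-2$. Thus between two periods the lowest track ends and a new one starts at the top.

Replace the tracks by the following bundle. It has $a$ special worms, the \emph{riders}. All its other worms are \emph{plain}, carry the label $e_4$, and do not cross each other. Rider $i$ starts at the left end of the channel above $z_i\ell$ plain worms. It finishes at the right end above $z_{i'}\ell+\Theta\ell^2$ plain worms, counting those which have already ended. The initially lower rider of a marked pair is labelled $e_6$, and all other riders $e_5$.

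This is a labelled pairing. Its boundary path consists of two paths from the lower left to the upper right corner, with steps $+e_i$. The upper one arises from the lower one by replacing steps $e_ie_j$, $i<j$, by $e_je_i$, once for each crossing. Each replacement moves the path to the same side. Any two worms are linked by a chain of crossings, so the two paths meet only at their ends. They bound a polygon $P$ with $|P|\le m^C$.

To describe its tilings, let $Y_1,\dots,Y_a$ be independent Poisson processes of rate one on $[0,\Theta\ell^2]$, with $Y_i(0)=z_i\ell$. Put
\[
\xi_i(\theta)=\big(Y_i(\theta\ell^2)-\theta\ell^2\big)/\ell .
\]
A choice of one time in $[0,\Theta\ell^2]$ for each marked pair is \emph{admissible} if
\begin{itemize}
\item $\xi_i(\Theta)=z_{i'}$ for all $i$;
\item the two processes of a marked pair agree at its time;
\item $Y_i\le Y_j$ throughout for $i<j$, except that for a marked pair the inequality is reversed after its time.
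\end{itemize}
Let $\lambda$ be the $k$-dimensional volume of the set of admissible choices. For $k=0$ it is the indicator of these conditions. In any case $\lambda\le m^{Ca}$. Let $S_\delta$ be the event that, throughout each stage, all $\xi_i$ are within $\delta$ of its allowed set.

For a tiling and an integer $0<p<\Theta\ell^2$, let $Y_i(p)$ mean the number of plain worms below rider $i$ where it enters period $p+1$. If $\mathcal E$ is a condition on these numbers, let $Z(P;\mathcal E)$ count the tilings satisfying it.

\begin{lemma}[Channel Lemma]\label{lem:channel}
There is a number $\Gamma>0$, independent of $\mathcal E$ and of the marked pairs, such that
\[
c\,\E[\lambda;\,S_0\cap\mathcal E]\ \le\ \frac{Z(P;\mathcal E)}{\Gamma\,(R\bar x)^k}\ \le\ C\,\E[\lambda;\,S_{3\beta}\cap\mathcal E]+e^{-m^{1/4}} .
\]
\end{lemma}

So the riders of a random tiling behave like random walks confined to the allowed sets.

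\begin{proof}
By the Rung Lemma, a tiling consists of an arrangement in every block and a system of $M=a\Theta\ell^2+k$ rungs. Divide by the number of choices for the blocks. It remains to find the mean number of rung systems when the blocks are independent and uniform.

Fix a reduced word for the bundle, cut into one subword for each period. Consider a period whose subword has $j$ letters, in rows $y_1,\dots,y_j$. By independence, the mean number of placements of these rungs in distinct batches, in the given order, is $\binom Rj\prod_i x_{y_i}$, provided $1<y_i<T$. Different words and such placements give different tilings.

For an upper bound, order the rungs of any tiling by batches, and inside a batch compatibly with the tracks. Count the faces at the left end of the channel as one more batch. A rung which is alone in its batch has at most $x_y$ places on average. Any rung has at most $nT^6\le2x_y$ places in a given batch. Hence the mean number of all placements is at most
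\[
\sum_{l\ge0}4^l\binom{R+1}{j-l}\binom jl\prod_i x_{y_i}\le\frac{(R+1)^j}{j!}\,\frac{\prod_i x_{y_i}}{1-4j^2/R}.
\]
Since $R\ge10M^2$, the products of these bounds over all periods are within constant factors of the product of the numbers $(R^j/j!)\prod_i x_{y_i}$.

Now $1/j!$ is the volume of the set of increasing times in $[p-1,p]$ for the $j$ letters of period $p$. A word with such times is the same as a family of paths $Y_i$ staying in the channel, together with an admissible choice. Here a jump of $Y_i$ at time $t$ is a crossing of rider $i$ with a plain worm, and it lies in row $Y_i(t)-t+O(a)$. Lebesgue measure on the jump times is a constant multiple of the Poisson law.

The number of rungs in each stage is fixed up to $O(aT)$, because the riders stay in the channel. By (a), the product of the factors $Rx^*$ is therefore a constant times $(R\bar x)^k$, up to a factor $\exp O(a\Theta N^4/T)$. This defines $\Gamma$. We are left with the Poisson expectation of the integral, over admissible choices, of
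\[
\Pi=\prod_{\text{rungs}}(1-u_y\ell^{-2}).
\]
By (a) we always have $\Pi\le C$. By (b) we have $\Pi\ge c$ on $S_0$.

Suppose $S_{3\beta}$ fails. Cut $[0,\Theta]$ into intervals of length $1/m$, and consider the first one in which some $\xi_i$ is more than $3\beta$ from the allowed set. By Chernoff's bound, the probability that any $\xi_i$ varies by more than $\beta$ on any of these intervals is at most $Ca\Theta m\,e^{-cm^{1/3}}$. If none does, our rider makes at least $\ell^2/(2m)$ jumps in rows to which (c) applies. Then $\Pi\le Ce^{-\sqrt m/2}$. As $\lambda\le m^{Ca}$, the two cases together contribute less than $e^{-m^{1/4}}$.
\end{proof}

All our allowed sets will be built from the \emph{wells}
\[
I_i=[4i+1,4i+4]\quad(1\le i\le a),\qquad J_i=[4i+3,4i+6]\quad(0\le i\le a).
\]
We take $L=4a+8$ and $z_i=4i+2$. Write $I=\bigcup I_i$ and $J=\bigcup J_i$. \emph{Wall $i$} is the unit interval between $J_{i-1}$ and $J_i$. The middle halves of the unit intervals $I_i\cap J_{i-1}$ and $I_i\cap J_i$ are \emph{gates}. Put $\gamma=\pi^2/18$.

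\begin{lemma}[Walk Lemma]\label{lem:walk}
Let $1\le\tau\le\Theta$.
\begin{enumerate}
\item[(a)] A process $\xi_i$ stays within $3\beta$ of a given well for time $\tau$ with probability at most $Ce^{-\gamma\tau}$. Two processes do so while keeping a given weak order with probability at most $Ce^{-5\gamma\tau}$.
\item[(b)] A process starting in a well, at least $1/4$ from its ends, stays in the well for time $\tau$ and ends in a given gate of it with probability at least $ce^{-\gamma\tau}$.
\item[(c)] Starting from gates at an integer time, each of the following happens in one unit of time with probability at least $m^{-C}$. A process stays in $I_i$ and ends exactly at $z_i$. Two processes in $J_{i-1}$ and $J_i$ stay in the convex hull of these wells, change their order once, and end in given gates of the opposite wells, the corresponding $Y$'s agreeing for a time at least $1/2$ at the change.
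\end{enumerate}
\end{lemma}

\begin{proof}
The Dirichlet eigenvalues of Brownian motion on an interval of length $3$ are $j^2\gamma$. The lowest eigenvalue for two non-colliding motions is $\gamma+4\gamma$. So (a) and (b) hold for Brownian motion, by the eigenfunction expansion. Changing the interval by $O(\beta)$ affects only the constants, since $\beta\tau\le1$. By~\cite{KMT}, a compensated Poisson process on $[0,t]$ can be coupled with Brownian motion to within $C\log t+x$, except with probability $Ce^{-cx}$. Thus each $\xi_i$ is within $\beta$ of a Brownian motion except with probability $e^{-m}$. This proves (a) and (b); for two processes, shift the upper motion by $3\beta$.

For (c) we use the following consequence of Donsker's theorem. Let $\rho\ge C$ and $|x'-x|\le4\rho$. A compensated Poisson process starting within $\rho/4$ of $x$ has probability at least $c$ of following the straight line from $x$ to $x'$ to within $\rho/2$ for time $\rho^2$, and of ending within $\rho/8$ of $x'$.

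Let $x_0$ be $\ell$ times the centre of wall $i$. With probability at least $c$, the two processes first move close to $x_0\pm4\rho$, for a $\rho$ of about $\ell/100$. Bring them to $x_0\pm2\rho$, halve $\rho$, and repeat. After $O(\log m)$ steps they are a bounded distance apart and have not met. With probability at least $c$ they then meet, stay together for a time at least $1/2$, and part in the opposite order, all in bounded time. Separate them again by doubling $\rho$, and lead them to their gates. The total probability is $c^{O(\log m)}$. The same halving argument leads a single process to $z_i$.
\end{proof}

\begin{theorem}\label{thm:mixing}
Let $D\ge5$. There are $\epsilon>0$ and arbitrarily large polygons $P$ with the following property. Every Markov chain on the tilings of $P$ which makes at most one flip per step and preserves the uniform distribution has mixing time at least $\exp(|P|^\epsilon)$.
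\end{theorem}

\begin{proof}
Take one rider and three stages, with allowed sets $I,J,I$ and lengths $1,2,1$. This channel uses only $e_1,\dots,e_5$. Divide its tilings into two classes according to whether $\xi_1(2)<13/2$ or not. The rider can pass through either $J_0$ or $J_1$. By the Channel Lemma and the Walk Lemma, each class therefore has at least $\Gamma m^{-C}$ members.

A flip changes $\xi_1(2)$ by at most $1/\ell$. So the chain can leave a class only from a tiling with $|\xi_1(2)-13/2|\le1/4$. This condition is incompatible with $S_{3\beta}$, and at most $\Gamma e^{-m^{1/4}}$ tilings satisfy it. The smaller class thus has bottleneck ratio at most $m^Ce^{-m^{1/4}}$. The mixing time is at least a quarter of the reciprocal of this ratio~\cite[Chapter~7]{LP}, and $|P|\le m^C$.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $D\ge6$ and suppose $\mathrm{NP}\ne\mathrm{RP}$. There is $\epsilon>0$ such that no randomised polynomial time algorithm estimates $Z(P)$ to within a factor $\exp(|P|^\epsilon)$, with probability at least $9/10$, for every polygon $P$. Nor can one sample a tiling within total variation distance $\delta$ of uniform, in time polynomial in $|P|$ and $1/\delta$.
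\end{theorem}

\begin{proof}
Satisfiability is NP-complete for formulas in which each clause is \emph{positive} (has no negated variable) or \emph{negative} (has only negated variables). Indeed, one can replace each $\neg x$ by a new variable $x'$ and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$. Take a large formula of this kind, with $q$ variables. Number its clauses $1,\dots,k$, positive ones first. Put $a=2k$ and $\tau=(aq)^2$.

The programme has three stages for each variable $x$. The first two are \emph{long}: they have length $\tau$ and allowed sets $I$ and $J$. The third, the \emph{test} of $x$, has length $1$. Its allowed set is $J$ with some walls filled in. We fill in wall $2j$ for each positive clause $j$ containing $x$, and wall $2j-1$ for each negative clause $j$ containing $\neg x$. There is a final stage of length $1$ with allowed set $I$.

Let $m=(aL\Theta)^{10}$. Using the same batches, build the channel $P_0$ without marked pairs and the channel $P_1$ in which all pairs $\{2j-1,2j\}$ are marked. The construction succeeds with probability $1-o(1)$. Put $B=\Gamma e^{-2qa\gamma\tau}$. Note that $C^{aq}m^{Ca}=e^{o(\tau)}$. The error term $\Gamma(R\bar x)^ke^{-m^{1/4}}$ from the Channel Lemma is smaller than $Be^{-\tau}$.

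Apply the Walk Lemma stage by stage, using the Markov property. For the lower bound let rider $i$ alternate between $I_i$ and $J_i$. This gives
\[
Z(P_0)=Be^{o(\tau)} .
\]

Suppose the formula has a satisfying assignment. When the allowed set is $I$, keep the $i$th lowest rider in $I_i$. For the other two stages of $x$, send it to $J_i$ if $x$ is true and to $J_{i-1}$ if $x$ is false. For each clause $j$ select a variable satisfying it. In the test of that variable, the wall between riders $2j-1$ and $2j$ is filled in, and we let them change places. Apart from these exchanges the riders occupy disjoint wells, so $\lambda\ge2^{-k}$. Parts (b) and (c) of the Walk Lemma give
\[
Z(P_1)\ge Be^{-o(\tau)} .
\]

Conversely, suppose that $S_{3\beta}$ holds for $P_1$, that $\lambda>0$, and that no two riders share a well in a long stage. Then each marked pair meets during some test, since in the final stage each rider is in the well of its end point. Just before the test of $x$, exactly one well $J_v$ is vacant. The riders of clause $j$ are separated by wall $2j$ if $v\le2j-1$, and by wall $2j-1$ if $v\ge2j-1$. So they can meet in this test only if
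\begin{itemize}
\item clause $j$ is positive, contains $x$, and $v<2j-1$; or
\item clause $j$ is negative, contains $\neg x$, and $v>2j-1$.
\end{itemize}
Since the positive clauses come first, the two cases cannot both occur for the same $x$. Declare $x$ true exactly when the first case occurs. This assignment satisfies the formula.

Hence, if the formula is unsatisfiable, then on $S_{3\beta}\cap\{\lambda>0\}$ two riders share a well in some long stage. They change order at most once, so they keep their order for one half of that stage. By part (a) of the Walk Lemma this costs an additional factor $Ce^{-3\gamma\tau/2}$. There are at most $Ca^2q$ choices for the riders and the half stage, and $3\gamma/2>0.8$. Therefore
\[
Z(P_1)\le Be^{-0.8\tau}.
\]

Estimates of $Z(P_0)$ and $Z(P_1)$ to within a factor $e^{\tau/10}$ thus decide satisfiability. Since $|P_0|,|P_1|\le\tau^C$, an algorithm as in the theorem with small $\epsilon$ gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

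A sampler would give such estimates, by the method of~\cite{JVV}. Indeed, our polygons lie between two paths with steps $+e_i$. Every tiling of such a polygon has a tile with two edges on the lower path. So some such tile occurs with probability at least $1/|P|$. By sampling we find one with probability at least $1/(2|P|)$ and estimate this probability. Removing the tile leaves a chain of polygons of the same kind. Repeating this at most $|P|^2$ times and multiplying the probabilities estimates $1/Z(P)$ to within a factor $2$.
\end{proof}

\section{Remarks}

Every worm ends on the boundary, so a tiling of $P$ can only use the directions of the sides of $P$. The theorems therefore also hold when the prototiles may be rotated freely. Theorem~\ref{thm:exact} then needs just two prototiles, the square and the $45^\circ$ rhombus, and Theorem~\ref{thm:mixing} just the two Penrose rhombi. The number of directions in Theorem~\ref{thm:exact} cannot be lowered unless \#P is tractable, since lozenge tilings are counted by a determinant.

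Channels lie between two monotone paths. By~\cite{Eln} their tilings are the commutation classes of reduced words of a permutation. So the number of commutation classes is hard to approximate, even for unions of six increasing sequences. Multiplying by a unit cube carries all three theorems over to parallelotope tilings in any dimension.

We recall that S.~Roch found a bottleneck for one pseudoline moving through an arrangement that is held fixed. In Theorem~\ref{thm:mixing} nothing is held fixed, and the Obstacle Lemma is what makes this possible. The routing problem in Theorem~\ref{thm:approx} is related to the planar disjoint paths problems shown to be NP-complete by Naves~\cite{Nav}, although his result is not used.

Several cases remain open. We do not know whether flips can be slow for $D=4$, or whether approximate counting is hard for $D=4$ or $5$. Our exponents $\epsilon$ are very small. Above all, our polygons are not convex. The results do not contradict the evidence of~\cite{Des} for convex octagons, and they do not settle the mixing time for complete pseudoline arrangements. They do show that a proof of rapid mixing for the Penrose rhombi has to use the shape of the region.

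\end{document}
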